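\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\mathsf{d}}
\newcommand{\hs}{\mathsf{hs}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\DeclareMathOperator{\avg}{avg}
\newcommand{\Cen}{\textsc{$N$-Centroid}}
\newcommand{\Com}{\textsc{$N$-Committee}}
\newcommand{\CloStr}{\textsc{Closest String}}

\title{Hamming Centroids According to General Norms:\\ A Trichotomy and Optimal Approximation Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A centroid of $m$ binary strings of length $n$ is a string that minimizes a norm of its vector of Hamming distances to them. Chen, Hermelin, and Sorge proved that finding one is NP-hard for the $p$-norm with rational $p>1$, gave a factor-$2$ approximation, and asked for a PTAS. We classify the problem for \emph{every} efficiently computable symmetric norm that is invariant under replicating the input. The arithmetic mean is polynomial-time solvable, and every other norm is NP-hard. Norms equivalent to the maximum have a randomized PTAS, but no efficient PTAS unless \textsc{Clique} is fixed-parameter tractable. All remaining norms have a randomized efficient PTAS.

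For every NP-hard norm that is dominated by a $p$-norm with $p<\infty$, we also determine the best running time. It is $2^{\eps^{-2/\beta\pm o(1)}}(nm)^{O(1)}$, where $\beta\in[1,2]$ measures the smoothness of the norm. The lower bound assumes that 3-SAT on $\nu$ clauses needs circuits of size $2^{\nu^{1-o(1)}}$. Up to lower-order factors, the exponent is $1/\eps$ for all $p$-norms with $1<p<\infty$ and $1/\eps^2$ for ordered weighted averages. All results also hold for electing a committee of prescribed size.
\end{abstract}

\section{Introduction}
A centroid summarizes a collection of strings by one string that is close to all of them. Every candidate has a whole vector of Hamming distances to the collection, so one must decide how to compare such vectors. The sum gives \textsc{Consensus String}, which is solved by a majority vote in each column. The maximum gives \CloStr, which is NP-hard~\cite{FL}. It has a polynomial-time approximation scheme (PTAS)~\cite{LMW}, but presumably no \emph{efficient} PTAS (EPTAS), that is, none whose running time is $f(\eps)$ times a fixed polynomial~\cite{CLPPS}.

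The same choice arises in approval elections, where the strings are ballots and the centroid is a committee. There the sum ignores minorities, while the maximum lets a single voter dominate. Compromises have therefore been proposed, most notably $p$-norms~\cite{Siv} and ordered weighted averages~\cite{ABLMR}.

Chen, Hermelin, and Sorge~\cite{CHS} set out to map the complexity between the two extremes. They showed that the $p$-norm problem is NP-hard for every rational $p>1$, gave exact algorithms and a factor-$2$ approximation, and left the existence of a PTAS open. Behind their work lies a broader question: \emph{which property of a norm determines how hard its centroids are to compute?} We show that two properties do. One is the weight that the norm gives to a tiny minority. The other is its reaction to small, balanced noise.

\paragraph{Problem definition, notations, and conventions.}
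We write $\circ$ for concatenation, $\avg(y)$ for the mean of the entries of $y$, and $a_+=\max(a,0)$. For binary strings, $\hs(x,s)$ is the set of positions where they differ, and $\hd(x,s)=|\hs(x,s)|$.

By a \emph{norm} $N$ we mean a family of norms, one on each $\R^m$, such that
\begin{itemize}
\item $N$ is invariant under permuting the entries and changing their signs,
\item $N(y\circ\dots\circ y)=N(y)$ for any number of copies, and $N(\one)=1$, and
\item for rational $y$, the value $N(y)$ can be computed to $b$ binary digits in time polynomial in $b$ and the length of $y$.
\end{itemize}
The first two conditions say that $N$ depends only on the distribution of the absolute values of the entries. In analysis such norms are called rearrangement-invariant. The normalized $p$-norm $M_p(y)=(\frac1m\sum_i|y_i|^p)^{1/p}$ is an example.

\begin{quote}
\Cen\\
\emph{Input:} Strings $s_1,\dots,s_m\in\{0,1\}^n$, not necessarily distinct.\\
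\emph{Task:} Find $x\in\{0,1\}^n$ of minimum \emph{cost} $N(\hd(x,s_1),\dots,\hd(x,s_m))$.
\end{quote}
In \Com, the input also contains an integer $\kappa\in[0,n]$, and $x$ must have exactly $\kappa$ ones. The minimum cost is denoted by $\OPT$. The norm is fixed, and hidden constants may depend on it.

For rational $\delta\in(0,1]$, let $\phi(\delta)$ be the norm of a $0/1$ vector with a $\delta$ fraction of ones. We call $N$ \emph{max-like} if $\inf_\delta\phi(\delta)>0$. Equivalently, $N$ is within a constant factor of the maximum. We call $N$ \emph{tame} if $N\le C\cdot M_p$ for some constants $C,p<\infty$.

To measure smoothness, we split every entry of a vector into a slightly larger and a slightly smaller one:
\[
 y\pm t:=(y+t\one)\circ(y-t\one).
\]
For real $m\ge1$ and $0<t\le1$, define
\[
 \rho(m,t):=\sup\Big\{\frac{N(y\pm t)}{N(y)}-1:\ y\ge\one,\ \dim y\le m\Big\},
 \qquad
 \beta(N):=\liminf_{t\to0}\frac{\log\rho(2^{1/t^2},t)}{\log t}.
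\]
Thus $\rho$ is a restricted version of the modulus of smoothness of a normed space, and it behaves like $t^{\beta(N)}$. The cap on the dimension has a simple reason. Noise of relative size $t$ will correspond to distances of order $1/t^2$, and exhaustive search over that many positions is polynomial once there are $2^{1/t^2}$ strings. The cap plays no role in the examples below.

We use four standard facts.
\begin{enumerate}
\item[(F1)] If $0\le y\le z$, then $\avg(y)\le N(y)\le N(z)\le\max_i z_i$.
\item[(F2)] Replacing each entry in a group by the mean of the group does not increase $N$. Indeed, the result is a convex combination of permutations of the vector.
\item[(F3)] If $y,z\ge0$ and $\avg((y-\theta\one)_+)\le\avg((z-\theta\one)_+)$ for all $\theta\ge0$, then $N(y)\le N(z)$. After replicating to a common dimension, this is Ky Fan's dominance theorem~\cite{Fan}, because the $\ell$ largest entries of $y$ sum to $\min_{\theta\ge0}(\ell\theta+\sum_i(y_i-\theta)_+)$.
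\item[(F4)] The function $t\mapsto N(y\pm t)$ is convex and even, hence nondecreasing for $t\ge0$. There it lies between $N(y)$ and $N(y)+t$. In particular, $\rho(m,t)\le t$ and $\beta(N)\ge1$.
\end{enumerate}

\paragraph{Our contributions.}
The first result is a complete classification. All our approximation schemes are Las Vegas algorithms: they always meet their guarantee, and the time bounds hold in expectation.

\begin{theorem}\label{thm:tri}
For every norm $N$, the following holds for both \Cen{} and \Com.
\begin{enumerate}
\item If $N=M_1$, then the problem is polynomial-time solvable.
\item If $N\neq M_1$ and $N$ is not max-like, then the problem is NP-hard and has an EPTAS.
\item If $N$ is max-like, then the problem is NP-hard and has a PTAS. It has no EPTAS unless $k$-\textsc{Clique} can be solved in $f(k)|V|^{O(1)}$ time for some function $f$.
\end{enumerate}
\end{theorem}

Item~1 is folklore. Item~2 contains the NP-hardness theorem of~\cite{CHS}, and it answers the PTAS question of~\cite{CHS} in a strong form. Our main result determines how efficient the EPTAS can be.

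\begin{theorem}\label{thm:exp}
Let $N\ne M_1$ be tame and let $\beta=\beta(N)$. Then $1\le\beta\le2$, and the following holds for both problems.
\begin{enumerate}
\item For every $q>2/\beta$, a $(1+\eps)$-approximation can be found in $2^{O(\eps^{-q})}(nm)^{O(1)}$ time.
\item Suppose that such a scheme exists for some $q<2/\beta$. Then there is $\eta>0$ such that, for infinitely many $\nu$, 3-SAT on $\nu$ clauses has circuits of size $2^{O(\nu^{1-\eta})}$.
\end{enumerate}
\end{theorem}

The lower bounds also apply to randomized schemes; in Theorem~\ref{thm:tri} the resulting \textsc{Clique} algorithm is then randomized. We avoid the Exponential Time Hypothesis, a refutation of which has recently been claimed (see~\cite{DRW}). A $2^{o(\nu)}$-time algorithm for 3-SAT would not by itself yield the circuits in item~2.

The table lists the examples of Corollary~\ref{cor:ex}. For its first two rows the reduction is uniform and works for all $\nu$.

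\begin{center}
\begin{tabular}{lcc}
\toprule
Norm & $\beta$ & Optimal exponent\\
\midrule
$p$-norm, $1<p<\infty$ & $2$ & $\eps^{-1\pm o(1)}$\\
Ordered weighted average, e.g.\ the mean of the worst $10\%$ & $1$ & $\eps^{-2\pm o(1)}$\\
Orlicz norm of $u+(u-1)_+^{b}$, rational $1<b\le2$ & $b$ & $\eps^{-2/b\pm o(1)}$\\
\bottomrule
\end{tabular}
\end{center}

The two bounds meet for the following reason. If the nearest input string is at distance $d$, then rounding a fractional centroid changes the distances by about $\sqrt d$. These changes can be correlated, and a general norm may react to them far more strongly than $\rho$ suggests. We construct a rounding in which they nearly cancel along the sorted order of the distances. The loss is then about $\rho(m,1/\sqrt d)$. Conversely, a formula of size about $d$ can be encoded so that noise of size $\sqrt d$ is avoidable exactly when the formula is satisfiable. Hence the loss is also hard to avoid, and the optimal exponent is the value of $d$ at which it drops to~$\eps$.

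\paragraph{Related work.}
Li, Ma, and Wang~\cite{LMW} obtained the first PTAS for \CloStr, and Ma and Sun~\cite{MS} improved its exponent to $O(\eps^{-2})$. Byrka and Sornat~\cite{BS} gave a PTAS for the committee version. Cygan et al.~\cite{CLPPS} excluded an EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$. Our PTAS and our lower bound for max-like norms adapt these arguments, and we claim no improvement for \CloStr{} itself. For recent progress on its exact complexity, see Fischer and Habib~\cite{FH}.

For ordered weighted averages, Amanatidis et al.~\cite{ABLMR} proved hardness and approximation results for particular families of weights, and Ponce et al.~\cite{PPRS} gave integer programs. We know of no earlier EPTAS for an NP-hard case of either problem.

Several tools come from discrepancy theory. Our rounding runs the Gram--Schmidt walk of Bansal, Dadush, Garg, and Lovett~\cite{BDGL} inside the bitwise scheme of Lov\'asz, Spencer, and Vesztergombi~\cite{LSV}. Appending unit vectors to keep the walk close to independent rounding is an idea of Harshaw et al.~\cite{HSSZ}. Charikar, Newman, and Nikolov~\cite{CNN} showed how to amplify a constraint satisfaction gap into discrepancy of order $\sqrt n$, and Lemma~\ref{lem:tests} follows their approach. Chakrabarty and Swamy~\cite{CS} used majorization to optimize general symmetric norms.

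\section{Hardness for norms of Hamming distance vectors}\label{sec:hard}
The reductions from 3-SAT have two independent ingredients. The first is a vector $w$ at which the norm reacts to noise. The second is an instance whose distances are distributed like $w$ if a formula is satisfiable, and like $w$ plus noise otherwise. In each yes-instance the intended solution has a known number of ones, while the lower bounds on the cost hold for all strings. Every result in this section therefore holds for both \Cen{} and \Com.

\subsection{How norms react to noise}

\begin{lemma}\label{lem:noise}
\begin{enumerate}
\item Let $y$ and $\xi$ be real vectors, and let $z$ list the numbers $y_i+\xi_g$ and $y_i-\xi_g$ for all $i,g$. Then $N(z)\ge N(y\pm\avg|\xi|)$.
\item If $\xi_1,\xi_2,\dots$ are $4$-wise independent uniform signs, then $\E|\sum_ja_j\xi_j|\ge\|a\|_2/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
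For (1), apply (F2) to the groups $(y_i+|\xi_g|)_g$ and $(y_i-|\xi_g|)_g$. For (2), the sum $X$ satisfies $\E X^2=\|a\|_2^2$ and $\E X^4\le3\|a\|_2^4$. H\"older's inequality gives $\E X^2\le(\E|X|)^{2/3}(\E X^4)^{1/3}$, and the claim follows.
\end{proof}

Large noise can be simulated by many rounds of small noise.

\begin{lemma}\label{lem:scale}
If $K$ is a positive integer and $0<u\le1/K^2$, then
\[
 1+\rho(m,Ku/4)\le\big(1+\rho(2^{K^2}m,u)\big)^{K^2}.
\]
\end{lemma}
\begin{proof}
Let $y^{(0)}=y\ge\one$ have dimension at most $m$, and put $y^{(j+1)}=y^{(j)}\pm u/2$. For $j\le K^2$, the entries of $y^{(j)}$ are at least $1/2$ and its dimension is at most $2^{K^2}m$. Each step thus increases the norm by a factor of at most $1+\rho(2^{K^2}m,u)$. In $y^{(K^2)}$, every $y_i$ has been replaced by the values of $y_i+uX/2$, where $X$ is a sum of $K^2$ independent signs. Since $X$ is symmetric, Lemma~\ref{lem:noise} gives $N(y^{(K^2)})\ge N(y\pm Ku/4)$.
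\end{proof}

Next we show that every norm except the mean reacts to noise somewhere. The proof uses a chip-firing process on a path, as in~\cite{ALSSTW}.

\begin{lemma}\label{lem:chip}
Let $N\neq M_1$. Given $r\ge1$, one can compute in $r^{O(1)}$ time an integer vector $w$ of dimension $O(r)$, with entries between $r$ and $O(r)$, such that $N(w\pm1)\ge(1+\Omega(r^{-2}))N(w)$. In particular, $\beta(N)\le2$.
\end{lemma}
\begin{proof}
Every nonnegative vector is a nonnegative combination of $0/1$ vectors. If $\phi(\alpha)\le\alpha$ held for all $\alpha$, the triangle inequality would give $N\le M_1$, and hence $N=M_1$ by (F1). So there are rationals $\alpha,\sigma\in(0,1)$ with $\phi(\alpha)\ge\alpha+\sigma$. Put $\lambda=\alpha\sigma/2$. Fix an integer $H\ge4/\sigma$ such that $\alpha H$ is an integer, and choose $m=O(r)$ such that $m\ge2Hr/\lambda$ and $\alpha m$ is an integer.

Start with $m$ entries equal to $r+\alpha Hr$. Call an entry \emph{interior} if it lies strictly between $r$ and $r+Hr$. While more than $\lambda m$ entries are interior, perform a \emph{round}: form as many disjoint pairs of equal interior entries as possible, and replace each pair $(e,e)$ by $(e-1,e+1)$. At most $Hr\le\lambda m/2$ interior entries stay unpaired, so a round increases $\sum_i(w_i-r)^2$ by at least $\lambda m/2$. This sum never exceeds $m(Hr)^2$. Hence there are $O(r^2)$ rounds.

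Rounds preserve the mean, so in the end at least $(\alpha-\lambda)m$ entries equal $r+Hr$. The $\alpha m$ largest entries then have mean at least $(1-\sigma/2)Hr$. By (F1) and (F2), the final norm is at least
\[
 (1-\sigma/2)Hr\,\phi(\alpha)\ge(\alpha+\sigma/2)Hr\ge\alpha Hr+2r .
\]
The initial norm was $\alpha Hr+r$. Some round $w\to w'$ therefore increases the norm by $\Omega(1/r)$, and we can find such a round by evaluating $N$. The vector $w'\circ w'$ arises from $w\pm1$ by averaging the two entries $e\pm1$ of each unpaired entry $e$. Thus $N(w\pm1)\ge N(w')\ge N(w)+\Omega(1/r)$, while $N(w)=O(r)$. Finally, the vector $w/r$ shows that $\rho(2^{r^2},1/r)=\Omega(r^{-2})$.
\end{proof}

\subsection{Turning formulas into noise}
A \emph{test} of length $r$ is a pair $(g,b)$ with $g\in\{0,1\}^r$ and $b\in\{0,\dots,r\}$. Its \emph{defect} at a string $x$ is $\hd(x,g)-b$. Its \emph{complement} $(\bar g,r-b)$ has the opposite defect. Tests on disjoint sets of positions can be concatenated, and then their defects add up.

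\begin{lemma}\label{lem:tests}
There is a constant $c\in(0,1]$ with the following property. From a 3-CNF formula with $\nu$ clauses, one can compute in polynomial time a list of tests of a common length $r$, where $\nu\le r\le\nu\log^{O(1)}\nu$. Let $\Delta(x)$ be their mean absolute defect at $x$.
\begin{enumerate}
\item If the formula is satisfiable, then $\Delta(x)=0$ for some $x$ with $r/2$ ones.
\item Otherwise, $\Delta(x)\ge c\sqrt r$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the quasi-linear PCP theorem~\cite{BSS,Dinur}, followed by the degree reduction of~\cite{PY}. In polynomial time, it gives a 3-CNF formula with at most $\nu\log^{O(1)}\nu$ clauses in which every variable occurs $O(1)$ times. The new formula is satisfiable if the old one is. Otherwise, every assignment violates a constant fraction of its clauses. By taking disjoint copies we may assume that it has at least $\nu$ clauses.

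\emph{Construction.} Give each clause two private variables $a,a^*$. The clause is satisfied if and only if these can be set so that its literals, together with $a$ and $a^*$, sum to $3$. For every variable $v$, old or new, create two positions $v$ and $v'$. Let $r$ be the number of positions. We use the equations
\[
 v+v'=1\quad\text{for each variable},\qquad
 \sum_{\ell}\big(\ell+(1-\ell')\big)=6\quad\text{for each clause}.
\]
Here $\ell$ ranges over the literals of the clause and its two private variables, and $\ell'$ is the same literal read from the primed position. Each left-hand side is the Hamming distance to a fixed pattern. So each equation is a test on the positions that it involves.

Greedily partition the clauses into $O(1)$ classes of variable-disjoint clauses, and add one empty class. To each class assign the tests of its clauses and the tests of all variables that do not occur in them. These tests partition the $r$ positions. Fix a $4$-wise independent family of $r^{O(1)}$ sign vectors. For each class and each sign vector, complement the tests that receive the sign $-1$, and put the concatenation of all tests of the class on the list.

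\emph{Correctness.} A satisfying assignment extends to a solution of all equations, which proves (1). For (2), take any $x$ and read an assignment from its unprimed positions. It violates $\Omega(r)$ clauses. For each of them, the equation of the clause or of one of its variables fails. Since occurrences are bounded, $\Omega(r)$ equations fail, and some class contains $\Omega(r)$ tests with nonzero integer defect. By Lemma~\ref{lem:noise}(2), the listed tests of this class have mean absolute defect $\Omega(\sqrt r)$. They form a constant fraction of the list.
\end{proof}

\begin{lemma}\label{lem:inst}
Given the tests of Lemma~\ref{lem:tests} and an integer vector $w\ge r\one$, one can build an instance $I(w)$ in time polynomial in $r$, $\dim w$, and $\max_iw_i$, with the following properties. Every string whose first $r$ positions form $x$ has cost at least $N(w\pm\Delta(x))$. If $\Delta(x)=0$, then $x\circ\zero$ has cost $N(w)$.
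\end{lemma}
\begin{proof}
Let $P=\max_iw_i$. For every $i$, and every $(g,b)$ that is a listed test or the complement of one, put $e=w_i-b$ and create the two strings
\[
 g\circ\one_e\circ\zero_{2P-e}\qquad\text{and}\qquad g\circ\zero_{2P-e}\circ\one_e .
\]
Both are at distance $w_i+(\hd(x,g)-b)$ from $x\circ\zero$, which proves the second claim. The two suffixes are at distance $2e$ from each other. For any other suffix of the solution, the mean of the two distances is therefore at least this value. The first claim now follows from (F2), (F1), and Lemma~\ref{lem:noise}(1).
\end{proof}

\subsection{The lower bounds}

\begin{theorem}\label{thm:np}
For every norm $N\ne M_1$, both problems are NP-hard.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:tests} to a formula, padded so that $c\sqrt r\ge1$. Take $w$ from Lemma~\ref{lem:chip} and build $I(w)$. If the formula is satisfiable, then $\OPT\le N(w)$. Otherwise $\OPT\ge N(w\pm1)\ge(1+\Omega(r^{-2}))N(w)$. A rational threshold between these values can be computed in polynomial time.
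\end{proof}

\begin{theorem}\label{thm:lower}
Let $N\neq M_1$ and $0<q<2/\beta(N)$. Suppose that either problem has a $(1+\eps)$-approximation scheme running in $2^{O(\eps^{-q})}(nm)^{O(1)}$ time. Then there is $\eta'>0$ such that, for infinitely many $\nu$, 3-SAT on $\nu$ clauses has circuits of size $2^{O(\nu^{1-\eta'})}$.
\end{theorem}
\begin{proof}
Choose $\beta'>\beta(N)$ and $\eta\in(0,1)$ with $q(\beta'+2\eta)\le2$. There are arbitrarily small $t$ with $\rho(2^{1/t^2},t)>t^{\beta'}$. For such a $t$, put
\[
 K=\lceil t^{-\eta}\rceil,\qquad u=4t/K,\qquad \gamma=t^{\beta'}/(2K^2),\qquad \nu=\lfloor t^{-2-\eta}\rfloor .
\]
For small $t$ we have $K^2u\le1$ and $K^2\le t^{-2}$. Since $(1+\gamma)^{K^2}\le1+t^{\beta'}$, Lemma~\ref{lem:scale} gives a vector $y\ge\one$ of dimension at most $2^{2/t^2}$ with $N(y\pm u)>(1+\gamma)N(y)$. By (F4), $N(y)<u/\gamma$. By (F1), the entries of $y$ are thus at most $2^{O(1/t^2)}$.

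Apply Lemma~\ref{lem:tests} to a formula with $\nu$ clauses, and let $\tau=c\sqrt r$. For small $t$ we have $r\le c^2/u^2$, and hence $\tau\ge ru$. We also have $8\le\tau\le r$. The vector $w=ry$ therefore satisfies
\[
 G:=N(w\pm\tau)-N(w)>\gamma N(w)\ge\gamma .
\]

\emph{Making $w$ integral.} Let $Q=\lceil8/\gamma\rceil$. Round the entries of $w$ up to multiples of $1/Q$, obtaining $w'$. Replace each $w'_i$ by $Q$ integers from $\{\lfloor w'_i\rfloor,\lceil w'_i\rceil\}$ with mean $w'_i$, obtaining $\hat w\ge r\one$. By (F2) and (F1),
\[
 N(\hat w\pm\tau)\ge N(w'\pm\tau)\ge N(w)+G .
\]
A convex function $f$ has mean at most $\frac12(f(w_i'+1)+f(w_i'-1))$ on the $Q$ integers that replace $w'_i$. Hence (F3) and (F4) give
\[
 N(\hat w)\le N(w'\pm1)\le N(w\pm1)+1/Q\le N(w)+G/\tau+G/8\le N(w)+G/4 .
\]
It follows that $N(\hat w\pm\tau)>(1+\gamma/2)N(\hat w)$.

\emph{Deciding the formula.} Run the scheme on $I(\hat w)$ with a rational $\eps\in[\gamma/4,\gamma/2]$, and let $x$ be the first $r$ positions of its output. If the formula is satisfiable, then the output costs less than $N(\hat w\pm\tau)$, so $\Delta(x)<\tau$ by Lemma~\ref{lem:inst}. Otherwise $\Delta(x)\ge\tau$ by Lemma~\ref{lem:tests}.

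The instance has size $2^{O(1/t^2)}$, and $\eps^{-q}=O(t^{-q(\beta'+2\eta)})=O(t^{-2})$. The total time is thus $2^{O(1/t^2)}=2^{O(\nu^{2/(2+\eta)})}$. We hard-wire $\eps$ and the vectors $\hat w$ for all possible values of $r$ into the circuit. If the scheme is randomized, we amplify its success probability and also hard-wire random bits that work for all formulas with $\nu$ clauses.
\end{proof}

For max-like norms, we plant an instance in the style of Cygan et al.~\cite{CLPPS} in a tiny minority of the strings.

\begin{theorem}\label{thm:noeptas}
If $N$ is max-like and either problem has an EPTAS, then $k$-\textsc{Clique} can be solved in $f(k)|V|^{O(1)}$ time for some, not necessarily computable, function $f$.
\end{theorem}
\begin{proof}
Fix an integer $h\ge3$ with $h\cdot\inf_\delta\phi(\delta)\ge2$. Let $\psi(\delta,a)$ be the norm of a vector in which a $\delta$ fraction of the entries equal $a$ and the others equal $1$. Let $(V,E)$ be a graph and $k\ge2$.

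\emph{Construction.} Assign to the vertices codewords $c_v$ of length $\ell=O(\log|V|)$, with $8\mid\ell$, that have $\ell/2$ ones each and pairwise distance at least $\ell/4$. To obtain them, take a greedy code of relative distance $1/4$ and append to each word its complement. Call $z\in\{0,1\}^{2\ell}$ \emph{bad} if $\hd(z,c_u\circ c_v)\ge\ell/8$ for all adjacent $u,v$. For example, the all-zero word is bad.

Put $A=k\ell/2$ and $P=(h-1)A-7\ell/8$. Our strings consist of $k$ blocks of length $\ell$ and a suffix of length $2P$. For all $a<b\le k$ and every bad $z$, create four \emph{special} strings. They carry $\bar z$ on blocks $a$ and $b$. Their other blocks are all zero or all one, and their suffix is $\one_P\circ\zero_P$ or $\zero_P\circ\one_P$. Then add equally many copies of $\zero_{k\ell}\circ\zero_{2P}$ and $\one_{k\ell}\circ\zero_{2P}$, so that the special strings form a $\delta$ fraction of all $m$ strings.

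We try $\delta=1/2,1/4,\dots$ until evaluating $N$ certifies
\begin{equation}\label{eq:psi}
 \psi(\delta,h)-\psi(4/m,h)\le1/(8kh).
\end{equation}
As $\delta$ tends to $0$, the value $\psi(\delta,h)$ decreases to a limit. The search thus stops while $1/\delta$ is bounded by a function of $k$.

\emph{Correctness.} Suppose that there is a $k$-clique. Concatenate its codewords and append zeros. The result is at distance at most $hA$ from each special string and at distance $A$ from the others. So $\OPT\le A\psi(\delta,h)$.

Now consider any string $x$. Its mean distance to the non-special strings is at least $A$. Its mean distance to each quadruple of special strings is at least $A-\ell+P\ge A$. If some pair of blocks of $x$ forms a bad word, then the mean for the corresponding quadruple is $hA+\ell/8=A(h+\frac1{4k})$. By (F2) and (F1), the cost of $x$ is then at least $A\psi(4/m,h+\frac1{4k})$. The convex function $\psi(4/m,\cdot)$ equals $1$ at $1$ and is at least $2$ at $h$, so its slope beyond $h$ is at least $1/h$. Using \eqref{eq:psi} and $\psi(\delta,h)\le h$, the cost of $x$ is at least
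\[
 A\Big(\psi(\delta,h)+\frac1{8kh}\Big)\ge\Big(1+\frac1{8kh^2}\Big)A\psi(\delta,h).
\]
If no pair of blocks is bad, then each block is at distance less than $\ell/8$ from a unique codeword, and these codewords form a $k$-clique. Running the EPTAS with $\eps=1/(9kh^2)$ therefore finds a clique whenever one exists.
\end{proof}

\section{Algorithmic results}\label{sec:algo}
It suffices to treat \Com, since \Cen{} can be solved by trying every $\kappa$. A \emph{committee} is a string with exactly $\kappa$ ones. Let $x^*$ be an optimal committee, and let $d^*$ be its distance to a nearest input string. Then $d^*\le\OPT$ by (F1). Section~\ref{sec:small} handles small $d^*$ by enumeration, Section~\ref{sec:round} develops the rounding for large $d^*$, and Section~\ref{sec:schemes} combines the two. Throughout, $0<\eps\le1/2$.

\subsection{Enumeration for small distances}\label{sec:small}
The second part of the next lemma uses the idea of Li, Ma, and Wang~\cite{LMW}.

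\begin{lemma}\label{lem:small}
Given an integer $d_0\ge\max(d^*,1)$, one can find a committee of cost $(1+O(\eps))\OPT$
\begin{enumerate}
\item in $(\eps\delta)^{-O(d_0)}(nm)^{O(1)}$ time, if also $\delta$ with $\phi(\delta)\le\eps$ is given, and
\item in $m^{O(1/\eps)}\eps^{-O(d_0)}n^{O(1)}$ time in any case.
\end{enumerate}
\end{lemma}
\begin{proof}
Guess $d=d^*$ and an input string at distance $d$ from $x^*$, say $s_1$. We may assume $d\ge1$. Let $T=\hs(x^*,s_1)$. For $J\subseteq T$, put $a_i=|J\cap\hs(s_i,s_1)|$. Let $x'$ arise from $s_1$ by flipping $T\setminus J$, and let $x$ be any committee nearest to $x'$. Then $\hd(x',s_i)=\hd(x^*,s_i)+2a_i-|J|$ and $\hd(x,x')\le\hd(x^*,x')=|J|$. Hence
\[
 \hd(x,s_i)\le\hd(x^*,s_i)+2a_i .
\]
Call $s_i$ \emph{near} if $\hd(s_i,s_1)\le2d/\eps$. If $s_i$ is not near, then $a_i\le d\le\eps\,\hd(x^*,s_i)$. If $a_i\le\eps d$, then again $a_i\le\eps\,\hd(x^*,s_i)$. So only near strings with $a_i>\eps d$ can lose more than a factor $1+2\eps$, and each of them loses at most $2d$. It remains to choose $J$ so that few such strings exist and $T\setminus J$ can be guessed.

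(1) Call a position \emph{popular} if at least $\eps\delta m$ near strings differ from $s_1$ there. There are at most $2d/(\eps^2\delta)$ popular positions. Let $J$ be the set of unpopular positions in $T$. The numbers $a_i$ of the near strings sum to at most $\eps\delta md$, so at most $\delta m$ of them exceed $\eps d$. Thus $x$ costs at most $(1+2\eps)\OPT+2d\phi(\delta)\le(1+4\eps)\OPT$. We enumerate the at most $(2e/(\eps^2\delta))^d$ sets of at most $d$ popular positions.

(2) Start with $J=T$. While some near string has $a_i>\eps d$, remove $\hs(s_i,s_1)$ from $J$. This happens at most $1/\eps$ times, and afterwards $x$ costs at most $(1+2\eps)\OPT$. Guess the strings used. Their sets $\hs(s_i,s_1)$ cover at most $2d/\eps^2$ positions, including $T\setminus J$. We enumerate the at most $(2e/\eps^2)^d$ sets of at most $d$ of these positions.
\end{proof}

\subsection{A rounding whose errors cancel}\label{sec:round}
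We first identify which errors are harmless. The next lemma says that errors with nonpositive prefix sums are no worse than balanced noise, simultaneously for all norms.

\begin{lemma}\label{lem:compare}
Let $\tau,\eta\ge0$ and $\mu_1\ge\dots\ge\mu_m\ge6\tau$. Suppose that $|z_i|\le\tau$ for all $i$, and $\sum_{i\le\ell}z_i\le\eta\ell$ for all $\ell$. Then $N(\mu+z)\le N(\mu\pm6\tau)+\eta$.
\end{lemma}
\begin{proof}
The prefix sums are at most $\tau\ell$ in any case, so we may assume $\eta\le\tau$. The vector $z'=z-\eta\one$ has nonpositive prefix sums, and its entries are bounded in absolute value by $\sigma=2\tau$. Fix $\theta\ge0$, put $a_i=\mu_i-\theta$, and write $[\cdot]$ for an indicator. Distinguishing the cases $|a_i|>\sigma$, $0<a_i\le\sigma$, and $-\sigma\le a_i\le0$ gives
\[
 (a_i+z'_i)_+\le(a_i)_++z'_i\,[a_i>0]+\sigma\,[|a_i|\le\sigma].
\]
The indices with $a_i>0$ form a prefix, so the middle terms sum to at most $0$. Moreover,
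\[
 (a_i)_++\sigma\,[|a_i|\le\sigma]\le(a_i)_++\tfrac12(3\sigma-|a_i|)_+=\tfrac12\big((a_i+3\sigma)_++(a_i-3\sigma)_+\big).
\]
By (F3), $N(\mu+z')\le N(\mu\pm3\sigma)$. The triangle inequality completes the proof.
\end{proof}

To produce such errors we use the Gram--Schmidt walk.

\begin{proposition}[\cite{BDGL}]\label{prop:gs}
Given vectors $v_j$ of Euclidean length at most $1$, one can sample in polynomial time signs $\chi_j\in\{\pm1\}$ such that $V=\sum_j\chi_jv_j$ satisfies $\E e^{\langle\theta,V\rangle}\le e^{20\|\theta\|_2^2}$ for all $\theta$. In particular, $\Pr[|\langle\theta,V\rangle|>\lambda\|\theta\|_2]\le2e^{-\lambda^2/80}$ for all $\lambda\ge0$.
\end{proposition}

For $y\in[0,1]^n$, the distance $\mu_i(y)=\sum_j|y_j-s_i[j]|$ is an affine function of $y$, with coefficients $a_{ij}=1-2s_i[j]\in\{\pm1\}$.

\begin{lemma}\label{lem:round}
There is an absolute constant $C\ge1$ with the following property. Let $y\in[0,1]^n$ be rational with $\sum_jy_j=\kappa$, and order the strings so that $\mu_1(y)\ge\dots\ge\mu_m(y)=d$. Suppose that $d\ge1$, and let $M=2^L$ for an integer $L\ge1$. In expected time polynomial in the input length and $M$, one can find a committee $x$ whose errors $z_i=\hd(x,s_i)-\mu_i(y)$ satisfy
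\begin{enumerate}
\item[(a)] $|z_i|\le Cd$ for all $i$,
\item[(b)] $|z_i|\le C\sqrt{dL}$ for all but fewer than $m/M$ indices $i$, and
\item[(c)] $|\sum_{i\le\ell}z_i|\le CL^3\ell+Cdm/M$ for all $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to prove the lemma after replacing each string by $M$ consecutive copies, so assume $M\mid m$. A \emph{dyadic interval} is a set of indices $\{(g-1)h+1,\dots,gh\}$, where $h=2^lm/M$, $0\le l\le L$, and $1\le g\le m/h$. There are fewer than $2M$ of them.

\emph{The procedure.} Let $B=\lceil\log_2n\rceil$. First round each $y_j$ to a nearest multiple of $2^{-B}$. This changes each $\mu_i$, and also $\sum_jy_j$, by at most $1$. Then perform the stages $b=B,\dots,1$. In stage $b$, let $J_b$ be the set of positions whose current value is an odd multiple of $2^{-b}$. Choose signs $\chi_j$ for $j\in J_b$ as described below, and add $2^{-b}\chi_j$ to $y_j$. The values stay in $[0,1]$ and become multiples of $2^{-b+1}$. After the last stage they form a binary string. Finally, flip as few positions as possible to obtain a committee $x$.

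\emph{Choosing the signs.} For $j\in J_b$, let $v_j$ be the concatenation of the unit vector $e_j\in\R^{J_b}$, the two numbers $1$ and $a_{mj}$, and the numbers
\[
 \frac{1}{(L+1)\max I}\sum_{i\in I}a_{ij}\qquad\text{for all dyadic intervals }I .
\]
For the $g$-th interval of a given length, this number has absolute value at most $1/((L+1)g)$. There are $L+1$ lengths and $\sum_gg^{-2}<2$, so $\|v_j\|_2^2\le4$. Apply Proposition~\ref{prop:gs} to the vectors $v_j/2$, and let $\zeta_i=\sum_{j\in J_b}\chi_ja_{ij}$. For suitable absolute constants, each of the following events has probability at least $7/8$:
\begin{enumerate}
\item[(i)] $|\sum_j\chi_j|=O(1)$ and $|\zeta_m|=O(1)$;
\item[(ii)] $|\zeta_i|=O(\sqrt{|J_b|(L+b)})$ for all but at most $2^{-b}m/M$ indices $i$;
\item[(iii)] $|\sum_{i\in I}\zeta_i|=O(L^{3/2})\max I$ for all dyadic intervals $I$.
\end{enumerate}
For (i) and (iii), take $\theta$ to be a coordinate vector and use a union bound. For (ii), take $\theta=(a_{ij})_{j\in J_b}$ on the first coordinates. Each $i$ then fails with probability at most $2^{-b}/(8M)$, and Markov's inequality applies. We resample until all three events hold.

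\emph{Correctness.} Stage $b$ changes $\mu_i$ by $2^{-b}\zeta_i$. By (i), the final step flips only $O(1)$ positions, and the distance to $s_m$ stays at most $d+O(1)=O(d)$ throughout. So $x$ and the original $y$ are both within distance $O(d)$ of $s_m$, which gives (a).

Each position in $J_b$ contributes at least $2^{-b}$ to the current distance to $s_m$. Hence $|J_b|=O(2^bd)$. Fewer than $m/M$ indices are exceptional in (ii) at some stage. All other indices satisfy
\[
 |z_i|\le O(1)+\sum_{b\ge1}2^{-b}\,O\big(\sqrt{2^bd(L+b)}\big)=O(\sqrt{dL}),
\]
which is (b).

If $\ell$ is a multiple of $m/M$, then $\{1,\dots,\ell\}$ is a disjoint union of at most $L+1$ dyadic intervals. Summing (iii) over these intervals, and over the stages with weights $2^{-b}$, gives $|\sum_{i\le\ell}z_i|=O(L^{5/2})\ell$. This bound absorbs the $O(\ell)$ contributed by the first and last steps. For general $\ell$, fewer than $m/M$ further terms remain, and each is $O(d)$ by (a). This proves (c).
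\end{proof}

\subsection{The approximation schemes}\label{sec:schemes}
For an integer threshold $d_0\ge1$, consider the convex program
\begin{equation}\label{eq:cp}
 \min\Big\{N(\mu_1(y),\dots,\mu_m(y)):\ y\in[0,1]^n,\ \sum_jy_j=\kappa,\ \mu_i(y)\ge d_0\text{ for all }i\Big\}.
\end{equation}
The last constraints are linear. They ensure that the rounding errors are small compared with every distance. If $d^*\ge d_0$, then $x^*$ is feasible. The ellipsoid method~\cite{GLS}, run in the affine hull of the feasible polytope, then finds in polynomial time a rational feasible point of value at most $\OPT+\eps\le(1+\eps)\OPT$.

All our schemes run both Lemma~\ref{lem:small} and, if \eqref{eq:cp} is feasible, the rounding of Lemma~\ref{lem:round}. They return the cheaper committee. Costs are $0$ or at least $1/m$, so evaluating them with precision $\eps/m$ suffices.

\begin{lemma}\label{lem:main}
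Given rationals $\delta,t\in(0,1/2]$ with $\phi(2\delta)\le\eps$ and $\rho(m,t)\le\eps$, put $L=\lceil\log_2\frac1{\eps\delta}\rceil$. A committee of cost $(1+O(\eps))\OPT$ can be found in expected time
\[
 2^{O(L^2/t^2+L^4/\eps)}(nm)^{O(1)} .
\]
\end{lemma}
\begin{proof}
Let $d_0=\lceil\max(36C^2L/t^2,\,L^3/\eps)\rceil$. If $d^*\le d_0$, then Lemma~\ref{lem:small}(1) succeeds, and it runs in $2^{O(Ld_0)}(nm)^{O(1)}$ time. Otherwise, solve \eqref{eq:cp} and let $\mu$ be the sorted distance vector of the solution. Its least entry $d$ satisfies $d_0\le d\le N(\mu)$. Round the solution by Lemma~\ref{lem:round}, and put $\tau=C\sqrt{dL}$.

Obtain $z'$ from the error vector $z$ by zeroing the first $\lfloor\delta m\rfloor$ entries and all exceptional entries of (b). This affects at most a $2\delta$ fraction of the entries. By (a), $N(z-z')\le Cd\,\phi(2\delta)\le C\eps d$. Moreover, $|z'_i|\le\tau$ for all $i$.

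The prefix sums of $z'$ vanish for $\ell\le\delta m$. For $\ell>\delta m$, we have $m/M\le\eps\delta m<\eps\ell$. Apply (c) to $\ell$ and to $\lfloor\delta m\rfloor$, and apply (a) to the exceptional entries. This gives
\[
 \sum_{i\le\ell}z'_i\le2CL^3\ell+3Cdm/M\le5C\eps d\,\ell .
\]
The choice of $d_0$ ensures $6\tau\le td$. Lemma~\ref{lem:compare} and the definition of $\rho$, applied to $\mu/d\ge\one$, now yield
\[
 N(\mu+z)\le N(\mu\pm td)+6C\eps d\le(1+\eps+6C\eps)N(\mu)=(1+O(\eps))\OPT. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
Both problems have $(1+\eps)$-approximation schemes with the following expected running times:
\begin{enumerate}
\item $(2m)^{O(\eps^{-2}\log(1/\eps))}n^{O(1)}$ for every norm,
\item $f(\eps)(nm)^{O(1)}$, with $f$ computable, if $N$ is not max-like, and
\item $2^{O(\eps^{-q})}(nm)^{O(1)}$ for every $q>2/\beta(N)$, if $N\ne M_1$ is tame.
\end{enumerate}
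\end{theorem}
\begin{proof}
By rescaling $\eps$, it suffices to reach the ratio $1+O(\eps)$ for small $\eps$.

(1) Choose $M=2^L\in(m,2m]$ and $d_0=\lceil C^2L/\eps^2\rceil$. If $d^*\le d_0$, use Lemma~\ref{lem:small}(2). Otherwise, round a solution of \eqref{eq:cp}. No index is exceptional in (b), so all errors are at most $C\sqrt{dL}\le\eps d$.

(2) Since $\phi(\delta)$ tends to $0$ with $\delta$, we can find $\delta$ with $\phi(2\delta)\le\eps$ by repeated halving. By (F4), Lemma~\ref{lem:main} applies with $t=\eps$.

(3) Tameness lets us take $\delta=\eps^{O(1)}$, so $L=O(\log(1/\eps))$. Choose $0<\beta'<\beta(N)$ with $2/\beta'<q$. By Lemma~\ref{lem:chip}, $\beta'<2$ and $q>1$. For all small $u$ we have $\rho(2^{1/u^2},u)\le u^{\beta'}$. Choose a rational $u$ such that $u^{-2}$ exceeds
\[
 \max\big((2L^2/\eps)^{2/\beta'},\ L^2+\log_2m\big)
\]
by a factor of at most $4$, and put $t=Lu/4$. Then $u\le\sqrt\eps\le1/L^2$ for small $\eps$, and
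\[
 \rho(2^{L^2}m,u)\le\rho(2^{1/u^2},u)\le u^{\beta'}\le\eps/(2L^2).
\]
Lemma~\ref{lem:scale} with $K=L$ gives $\rho(m,t)\le\eps$, so Lemma~\ref{lem:main} applies. In its running time, $L^2/t^2=16/u^2=O(\eps^{-q}+\log m)$ and $L^4/\eps=O(\eps^{-q})$.
\end{proof}

For $N=M_1$, an optimal committee consists of the $\kappa$ positions with the most ones. Together with this, Theorems~\ref{thm:np}, \ref{thm:noeptas}, and~\ref{thm:upper} prove Theorem~\ref{thm:tri}. Lemma~\ref{lem:chip} and Theorems~\ref{thm:lower} and~\ref{thm:upper} prove Theorem~\ref{thm:exp}.

\subsection{Concrete norms}
Let $\omega\colon(0,1]\to[0,\infty)$ be bounded and nonincreasing, with integral $1$, and not almost everywhere constant. Its \emph{ordered weighted average} gives the $i$-th largest of $m$ absolute values the weight $\int_{(i-1)/m}^{i/m}\omega$. We assume that these weights are efficiently computable. The \emph{Orlicz norm} of a convex function $\Phi$ is $\inf\{\lambda>0:\avg(\Phi(|y|/\lambda))\le1\}$.

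\begin{corollary}\label{cor:ex}
The following holds for both problems.
\begin{enumerate}
\item For every fixed rational $p>1$, the $p$-norm has $\beta=2$ and an EPTAS running in time $2^{O(\eps^{-1}\log^4(1/\eps))}(nm)^{O(1)}$.
\item Every ordered weighted average has $\beta=1$ and an EPTAS running in time\\ $2^{O(\eps^{-2}\log^2(1/\eps))}(nm)^{O(1)}$.
\item For rational $b\in(1,2]$, the Orlicz norm of $\Phi(u)=u+(u-1)_+^b$ is tame and has $\beta=b$.
\end{enumerate}
An exponent $O(\eps^{-(1-\eta)})$ in (1), or $O(\eps^{-2(1-\eta)})$ in (2), with $0<\eta<1$, would give a $2^{O(\nu^{1-\eta/2})}$-time algorithm for 3-SAT on $\nu$ clauses.
\end{corollary}
\begin{proof}
All three norms are at most a constant times $M_p$ or $M_2$, so they are tame.

(1) We have $\frac12((1+s)^p+(1-s)^p)=1+\Theta(s^2)$ for $s\in[0,1]$. Taking $s=t/y_i\le t$ shows $\rho(m,t)=O(t^2)$, and $y=\one$ gives the matching lower bound. Apply Lemma~\ref{lem:main} with $t=\Theta(\sqrt\eps)$.

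(2) Here $N(\one\pm t)=1+t(\int_0^{1/2}\omega-\int_{1/2}^1\omega)=1+\Theta(t)$. Apply Lemma~\ref{lem:main} with $t=\eps$.

(3) The derivative $\Phi'$ is H\"older continuous with exponent $b-1$. For $y\ge\one$ and $\lambda=N(y)\ge1$, this gives $\avg(\Phi((y\pm t)/\lambda))\le1+O(t^b)$. Since $\Phi(u/a)\le\Phi(u)/a$ for $a\ge1$, we get $\rho(m,t)=O(t^b)$. Conversely, for $\lambda=1+t^b/64$ we have
\[
 \avg(\Phi((\one\pm t)/\lambda))\ge1-t^b/64+\tfrac12(t/4)^b>1 .
\]
Hence $N(\one\pm t)\ge1+t^b/64$.

For the last statement, use the instance $I(r\one)$ of Lemma~\ref{lem:inst}. Its gap $N(\one\pm c/\sqrt r)$ is $1+\Omega(1/r)$ in (1) and $1+\Omega(1/\sqrt r)$ in (2). The scheme would thus decide the formula in $2^{O(r^{1-\eta})}$ time, where $r\le\nu\log^{O(1)}\nu$.
\end{proof}

\section{Conclusion and Outlook}
Two properties of a norm govern the complexity of its Hamming centroids. The limit of $\phi$ at $0$ decides whether an efficient approximation scheme exists. For tame norms, the smoothness exponent $\beta$ decides how efficient it can be. In particular, the $p$-norms lie at the easy end of the NP-hard cases, while ordered weighted averages have the largest exponent that a tame norm can have.

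Several questions remain. We have not determined the optimal dependence on $\eps$ for norms that are neither tame nor max-like. Our schemes are randomized, and we have treated only the binary alphabet. It would also be valuable to have a similar classification for clustering with several centroids and for \textsc{Closest Substring}. In both, the solution also chooses which distances count, so the relaxation \eqref{eq:cp} is no longer convex.

\end{document}
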